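# RENEWALS FOR INCREASING LIFETIMES: NECESSARY AND SUFFICIENT CONDITIONS, WITH AN APPLICATION TO DIGITAL SEARCH TREES

Claude

*Autonomous unpublished manuscript*

We determine exactly when the limit theorem of Dennert and Grübel for renewals with exponentially increasing lifetimes holds, and when it extends to moments. Their moment and continuity assumptions are not needed. We also obtain necessary and sufficient conditions for superexponential and subexponential growth, where different limit laws appear. For arbitrary independent lifetimes we characterize tightness of the centered number of renewals. For digital search trees the total variation error is shown to be of exact order $1/n$, with an explicit periodic coefficient.

**1. Introduction.** Consider independent lifetimes $Y_1,Y_2,\ldots$ with values in $[0,\infty)$, and put

$$S_n:=Y_1+\cdots+Y_n,\qquad N_t:=\sup\{n\in\mathbb N_0:S_n\le t\}.$$

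We assume that $S_n\to\infty$ almost surely; by the zero–one law the only alternative is $P(N_t=\infty)\to1$. Dennert and Grübel [6] suppose that, for some $\alpha>1$,

$$\alpha^{-k}Y_k\to_{\rm distr}Y_\infty,\qquad \alpha^{-k}EY_k\to EY_\infty<\infty,\qquad Y_\infty\text{ has no atoms},\tag{1}$$

with all means finite. Their Theorem 2, in its total variation form, states that

$$d_{\rm TV}\big(\mathcal L(N_t),\mathcal L(\lfloor\log_\alpha t-\log_\alpha S_\infty\rfloor)\big)\to0,\qquad S_\infty:=\sum_{k=0}^\infty\alpha^{-k}Y_{\infty,k},\tag{2}$$

as $t\to\infty$, where the $Y_{\infty,k}$ are independent copies of $Y_\infty$.

We replace (1) by a necessary and sufficient condition (Section 2). We then solve the same problem for faster and slower growth (Section 3). The identification of the limit laws uses a regularity assumption on the time scale. Without any such assumption we determine when $N_t$ is tight after centering, and show that fluctuations then occur outside a nearly deterministic case (Section 4). Finally, we sharpen the rate $o(n^{-\gamma})$, $\gamma<1$, obtained in [6] for digital search trees to an asymptotic equivalent (Section 5).

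**2. Renewals for exponentially increasing lifetimes.** A *clock* is an increasing bijection $b:\mathbb R\to(0,\infty)$. We write $b_n:=b(n)$ and $g:=b^{-1}$, with $b(-\infty):=0$ and $g(0):=-\infty$. The clock has *index* $\alpha\in(1,\infty]$ if

$$\lim_{x\to\infty}b(x+s)/b(x)=\alpha^s\qquad\text{for all }s>0,$$

and it has index $1$ if

$$\lim_{x\to\infty}\frac{b(x+s)-b(x)}{b(x)-b(x-1)}=s\qquad\text{for all }s\in\mathbb R.$$

Thus a smooth clock has index $\alpha$ whenever $b''/b'\to\log\alpha\in[0,\infty]$. The clock in [6] is $b(x)=\alpha^x$.

We call $N$ *asymptotically periodic* if $N_{b(n+\eta)}-n$ converges in distribution as $n\to\infty$ for a dense set of $\eta\in(0,1)$. Let $V_n:=g(S_n)-n$. Given a real random variable $V$ and $p\ge0$, put $Z_t:=\lfloor g(t)-V\rfloor$ and

$$\Delta_p(t):=\frac12\sum_{j\in\mathbb Z}(1+|j-g(t)|)^p\,|P(N_t=j)-P(Z_t=j)|.$$

Then $\Delta_0$ is the total variation distance, and $\Delta_p$ also controls moments of order $p$. The first lemma holds for every clock; compare the treatment of rounding in Janson [9]. We write $\{x\}$ for the fractional part of $x$.

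LEMMA 1. (a) *$N$ is asymptotically periodic if and only if $V_n\to_{\rm distr}V$ for some real random variable $V$. In this case*

$$N_{t_m}-\lfloor g(t_m)\rfloor\to_{\rm distr}\lfloor\eta-V\rfloor\tag{3}$$

*whenever $t_m\to\infty$, $\{g(t_m)\}\to\eta$ and $P(V\in\eta+\mathbb Z)=0$.*

(b) *If $V_n\to_{\rm distr}V$ and $V$ has no atoms, then $\Delta_0(t)\to0$. If $\Delta_0(t)\to0$, then $V_n\to_{\rm distr}V$ and $P(V_n=v)\to P(V=v)$ for all $v\in\mathbb R$.*

PROOF. For $j\in\mathbb Z$ and large $n$,

$$P(N_{b(n+\eta)}-n\ge j)=P(V_{n+j}\le\eta-j).$$

Asymptotic periodicity therefore makes the distribution functions of the $V_n$ converge on a dense set to a monotone function with limits $0$ and $1$ at $-\infty$ and $\infty$. Conversely, if $V_n\to_{\rm distr}V$, the same identity gives (3), and only countably many $\eta$ are excluded.

If $V$ has no atoms, then (3) holds for all $\eta\in[0,1]$, and it also holds with $Z$ in place of $N$. Scheffé's lemma and passage to subsequences give $\Delta_0(t)\to0$. The last assertion follows from $|P(V_n\le x)-P(V\le x)|\le\Delta_0(b(n+x))$, which yields locally uniform convergence. □

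Now let $\alpha>1$. Our conditions measure the chance that one early lifetime exceeds the present time:

$$\tau_p(M):=\sup_{n\in\mathbb N}\sum_{M\le i<n}i^p\,P(Y_{n-i}>b_n)\to0\qquad\text{as }M\to\infty.\tag{$T_p$}$$

Put $L_n:=n-1-N_{b_n}$. Then $L_n<n$, and for $1\le i<n$ we have $L_n\ge i$ if and only if $S_{n-i}>b_n$.

LEMMA 2. *Let $b$ have index $\alpha\in(1,\infty]$ and let $p\ge0$. Then $(T_p)$ is equivalent to*

$$\lim_{M\to\infty}\sup_nE[L_n^p;\,L_n\ge M]=0.\tag{4}$$

*In particular, $(T_0)$ is equivalent to $\sup_nP(V_n>M)\to0$.*

PROOF. Suppose that (4) holds. Let $K_n$ be the largest $i\in\{1,\ldots,n-1\}$ with $Y_{n-i}>b_n$, and let $K_n:=0$ if there is none. If $K_n\ge1$, then $K_n\le L_n$. For large $M$ we thus have $P(K_n\le M)\ge1/2$ for all $n$. By independence, $P(K_n=i)=P(Y_{n-i}>b_n)P(K_n\le i)$, so that

$$\sum_{M\le i<n}i^pP(Y_{n-i}>b_n)\le2E[K_n^p;\,K_n\ge M]\le2E[L_n^p;\,L_n\ge M].$$

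This gives $(T_p)$.

Suppose now that $(T_p)$ holds. If $L_n\ge1$, then $\sum_{L_n\le i<n}Y_{n-i}>b_n$. Hence

$$E[L_n^p;\,L_n\ge M]\le\sum_{M\le i<n}i^pE\min(1,Y_{n-i}/b_n).$$

Let $\beta:=\inf_{k\ge0}b_{k+1}/b_k>1$. Locating $y\ge0$ among $b_0,\ldots,b_n$ shows that

$$\min(1,y/b_n)\le\beta^{-n}+\sum_{l=1}^n\beta^{1-l}\mathbf 1\{y>b_{n-l}\}.$$

The supremum in (4) is therefore at most

$$\sup_{n>M}n^{p+1}\beta^{-n}+\sum_{l=1}^\infty\beta^{1-l}u_l(M),\qquad u_l(M):=\sup_{n\ge l}\sum_{M\le i<n}i^pP(Y_{n-i}>b_{n-l}).$$

For $i\ge2l$ we have $i\le2(i-l)$. Thus $u_l(M)\le2^p\tau_p(M-l)$ for $M\ge2l$, and $u_l(M)\to0$ for each $l$. Choose $M_0$ with $\tau_p(M_0)\le1$. Splitting the sum at $i=2l+M_0$ gives $u_l(M)\le(2l+M_0)^{p+1}+2^p$ for all $M\ge1$. Dominated convergence now yields (4).

Finally, $P(L_n\ge M)=P(V_{n-M}>M)$ for $n>M$. □

THEOREM 3. *Let $b$ have index $\alpha\in(1,\infty)$.*

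(a) *$N$ is asymptotically periodic if and only if $(T_0)$ holds and*

$$Y_k/b_k\to_{\rm distr}Y_\infty\qquad\text{for some }Y_\infty\text{ with }P(Y_\infty>0)>0.\tag{5}$$

*In this case $0<S_\infty<\infty$ almost surely and $V=_{\rm distr}\log_\alpha S_\infty$. Unless $Y_\infty$ is constant, $V$ has no atoms, so that* (3) *holds for every $\eta\in[0,1]$.*

(b) *Let $p\ge0$. There is a real random variable $V$ with $E|V|^p<\infty$ and $\Delta_p(t)\to0$ if and only if one of the following holds:*

(i) *$(T_p)$ and* (5) *are satisfied, and $Y_\infty$ is not constant;*

(ii) *all lifetimes are deterministic, and the sequence $(V_n)$ is eventually constant.*

PROOF. (a) We have $S_n/b_n=b(n+V_n)/b_n$. The increasing functions $s\mapsto b(n+s)/b_n$ converge locally uniformly to $\alpha^s$, and their inverses converge locally uniformly to $\log_\alpha$. Hence $V_n\to_{\rm distr}V$ is equivalent to $S_n/b_n\to_{\rm distr}\alpha^V$.

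Suppose that this convergence holds. Lemma 2 gives $(T_0)$. If $\varphi$ is the Laplace transform of $\alpha^V$, then

$$Ee^{-sY_n/b_n}=\frac{Ee^{-sS_n/b_n}}{Ee^{-sS_{n-1}/b_n}}\to\frac{\varphi(s)}{\varphi(s/\alpha)}.$$

The limit is continuous at $0$ and less than $1$ for $s>0$. The continuity theorem gives (5).

Conversely, assume $(T_0)$ and (5). Since $b_{n+M}/b_n$ is bounded for fixed $M$, Lemma 2 shows that $(S_n/b_n)$ is tight. For fixed $m$,

$$\frac{S_n-S_{n-m}}{b_n}\to_{\rm distr}\sum_{k=0}^{m-1}\alpha^{-k}Y_{\infty,k}.$$

The right-hand side exceeds $x$ with probability at most $\sup_nP(S_n/b_n>x)$, whatever the value of $m$. Thus $S_\infty<\infty$ almost surely. Also $S_\infty>0$, because almost surely some $Y_{\infty,k}$ is positive. The remainder satisfies $S_{n-m}/b_n\le\beta^{-m}S_{n-m}/b_{n-m}$, so it tends to $0$ in probability as $m\to\infty$, uniformly in $n>m$. By Theorem 4.2 in [3], $S_n/b_n\to_{\rm distr}S_\infty$.

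Suppose that $S_\infty$ has atoms, and let $A$ be the finite set of those with maximal mass. We have $S_\infty=_{\rm distr}Y_\infty+S_\infty/\alpha$ with independent summands. Conditioning on $Y_\infty$ shows that $\alpha(x-Y_\infty)\in A$ almost surely for each $x\in A$. An increasing injection of a finite set into itself is the identity. Hence $\alpha(x-Y_\infty)=x$, and $Y_\infty$ is constant.

(b) Under (ii), with $V$ the final value of $(V_n)$, we have $N_t=Z_t$ for large $t$. Under (i), part (a) and Lemma 1 give $\Delta_0(t)\to0$. To insert the weights we prove uniform integrability.

Choose $\delta\in(0,1)$ and $r\in\mathbb N$ such that $P(Y_k>\delta b_k)\ge\delta$ and $\delta b_k\ge b_{n+1}$ whenever $n\ge1$ and $k\ge n+r$. For $b_n\le t<b_{n+1}$ and $j\ge r$,

$$P(N_t\ge n+j)\le\prod_{k=n+r}^{n+j}P(Y_k\le\delta b_k)\le(1-\delta)^{j-r}.$$

In the other direction, $g(t)-N_t\le L_n+2$. By Lemma 2 the variables $(1+|N_t-g(t)|)^p$, $t\ge b_1$, are uniformly integrable. Fatou's lemma along $t=b_n$ gives $E|V|^p<\infty$, so the variables $(1+|Z_t-g(t)|)^p$ are uniformly integrable too. Hence $\Delta_p(t)\to0$.

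Conversely, let $E|V|^p<\infty$ and $\Delta_p(t)\to0$. Lemma 1 and (a) give (5). Further,

$$E[L_n^p;\,L_n\ge M]\le2\Delta_p(b_n)+E[(1+|V|)^p;\,1+|V|\ge M],$$

and the left-hand side vanishes for $n\le M$. This proves (4), and hence $(T_p)$. If $Y_\infty$ is constant, then $V$ is a constant $v$, and $P(V_n=v)\to1$ by Lemma 1. For $k\le n$, no atom of $S_n$ has mass greater than $\sup_yP(Y_k=y)$. So every $Y_k$ is deterministic, and $V_n=v$ eventually. □

In particular, if at least one lifetime is not deterministic, then (2) holds if and only if $\alpha^{-k}Y_k$ converges in distribution to a nonconstant $Y_\infty$ and $(T_0)$ is satisfied. Under (1), Markov's inequality gives $P(Y_{n-i}>\alpha^n)\le C\alpha^{-i}$. Theorem 3 therefore contains Theorem 2 of [6] and adds convergence of all moments.

If $Y_k=_{\rm distr}b_kY_\infty$ for all $k$, then $(T_p)$ is equivalent to $E(\log^+Y_\infty)^{p+1}<\infty$, since $\log(b_n/b_{n-i})$ lies between two positive multiples of $i$. For $p=0$ this is the classical condition for convergence of the perpetuity $S_\infty$; see Vervaat [14]. That nonconstant perpetuities have no atoms is also known. The result goes back to Grincevičius, and the use of maximal atoms appears in Alsmeyer, Iksanov and Rösler [1]. The law of $S_\infty$ is $\alpha^{-1}$-decomposable in the sense of Loève; see [4].

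One might expect that it suffices to replace the means in (1) by logarithmic moments. This is false. For $2^{r-1}\le k<2^r$ and $i:=2^r-k$, let

$$Y_k:=\alpha^k\zeta_k+2\alpha^{2^r}I_k,$$

where the $\zeta_k$ are standard exponential, the $I_k$ are Bernoulli with mean $1/(ir)$, and all are independent. Then $\alpha^{-k}Y_k\to_{\rm distr}\zeta_1$ and

$$E\log(1+\alpha^{-k}Y_k)=E\log(1+\zeta_1)+O(1/r).$$

But taking $n=2^r$ gives $\tau_0(M)\ge r^{-1}\sum_{i=M}^{2^{r-1}}1/i\to\log2$ as $r\to\infty$. By Lemma 2, $N_t-\log_\alpha t$ is not even tight as $t\to\infty$.

**3. Renewals for faster and slower growth.** At index $\infty$ the sum can be replaced by its largest term, an idea familiar from Darling's work [5] on slowly varying tails. Let $\xi_k:=g(Y_k)-k$.

THEOREM 4. *Let $b$ have index $\infty$. Then $N$ is asymptotically periodic if and only if $(T_0)$ holds and $\xi_k$ converges in distribution in $[-\infty,\infty)$ to some $\xi$ with $P(\xi>-\infty)>0$. In this case*

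$$P(V\le x)=\prod_{k=0}^\infty P(\xi\le x+k).\tag{6}$$

*A distribution function $F$ occurs as that of $V$ if and only if $F(x)/F(x+1)$ is nondecreasing, where $0/0:=0$.*

PROOF. By Lemmas 1 and 2, $(T_0)$ is necessary, so we assume it. Let $F_n$ and $G_n$ be the distribution functions of $g(\max_{k\le n}Y_k)-n$ and $\xi_n$. Fix $x$, $m$ and $\varepsilon>0$. If $S_{n-m}$ and $Y_{n-m+1},\ldots,Y_n$ are all at most $b(n+x)$, then $S_n\le(m+1)b(n+x)\le b(n+x+\varepsilon)$ for large $n$. Hence, for large $n$,

$$P(V_n\le x)\le F_n(x)\le P(V_n\le x+\varepsilon)+\sup_kP(V_k>x+m).$$

By Lemma 2, $V_n\to_{\rm distr}V$ is thus equivalent to weak convergence of $F_n$ to the distribution function of $V$. Also $\inf_nF_n(x)\to1$ as $x\to\infty$. Independence gives

$$F_n(x)=G_n(x)F_{n-1}(x+1).\tag{7}$$

Suppose that $\xi_k\to_{\rm distr}\xi$, with distribution function $G\not\equiv1$. Iterate (7) $m$ times, and let first $n$ and then $m$ tend to infinity. Outside a countable set we obtain $F_n(x)\to F(x):=\prod_{k\ge0}G(x+k)$. This function is nondecreasing and upper semicontinuous, hence right continuous, and $F(\infty)=1$. If $G(x_0)<1$, then $F(x_0-m)\le G(x_0)^m$, so $F(-\infty)=0$. This proves sufficiency and (6).

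Conversely, let $F_n\to F$ weakly. Outside a countable set, (7) gives $G_n(x)\to F(x)/F(x+1)$ wherever $F(x+1)>0$. If $x_1:=\inf\{x:F(x)>0\}$ is finite, this limit is $0$ on $(x_1-1,x_1)$, and so $G_n(x)\to0$ for all $x<x_1$. Thus $G_n$ converges outside a countable set. The limit is at least $F$, so it tends to $1$ at $\infty$. It is not identically $1$, since $F$ is not periodic. This proves necessity.

Monotonicity of $F(x)/F(x+1)$ follows from (6). If this ratio is nondecreasing, it is the distribution function $G\not\equiv1$ of a law on $[-\infty,\infty)$. Take independent $\xi_k$ with this law and put $Y_k:=b(k+\xi_k)$. Then $\tau_0(M)\le\sum_{i\ge M}(1-G(i))\le-\log F(M)\to0$, and (6) telescopes to $F$. □

At index $1$ the problem reduces to classical summation theory, but nonnegativity of the lifetimes restricts the limits. Put

$$d_n:=b_n-b_{n-1},\qquad X_{nk}:=(Y_k-d_k)/d_n,\quad1\le k\le n.$$

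The array is *null* if $\max_kP(|X_{nk}|>\varepsilon)\to0$ for all $\varepsilon>0$. By the Doeblin–Gnedenko theorem ([10], Chapter 15, in particular Theorem 15.28), the row sums of a null array converge in distribution to $V$ if and only if $V$ is infinitely divisible and

$$\sum_kEf(X_{nk})\to\int f\,d\nu,\qquad\sum_kE\bar X_{nk}\to\mu,\qquad\sum_k\operatorname{Var}\bar X_{nk}\to A+\int_{-\theta}^{\theta}x^2\nu(dx)\tag{8}$$

for all bounded continuous $f$ vanishing near $0$. Here

$$\log Ee^{iuV}=iu\mu-\tfrac12Au^2+\int\big(e^{iux}-1-iux\mathbf 1\{|x|\le\theta\}\big)\nu(dx),$$

the number $\theta>0$ satisfies $\nu(\{-\theta,\theta\})=0$, and $\bar X_{nk}:=X_{nk}\mathbf 1\{|X_{nk}|\le\theta\}$.

Recall that $V$ is *self-decomposable* if for each $c\in(0,1)$ we have $V=_{\rm distr}cV+R_c$ with independent summands. We use three facts from [13] (Theorem 15.3, Corollary 15.11 and Theorem 27.13). Limits of normed partial sums of independent variables are self-decomposable if the normed summands form a null array. A law is self-decomposable exactly when it is infinitely divisible with $\nu(dx)=\kappa(x)|x|^{-1}dx$, where $\kappa$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. Nondegenerate self-decomposable laws have densities.

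THEOREM 5. *Let $b$ have index $1$ and let $V$ be nonconstant. Then $V_n\to_{\rm distr}V$ if and only if one of the following holds:*

(i) *$d_n\to d\in(0,\infty)$, and $S_n-b_n$ converges almost surely to a limit distributed as $dV$;*

(ii) *$d_n\to\infty$, the array $(X_{nk})$ is null, $V$ is infinitely divisible, and* (8) *holds.*

*In case* (ii), *$\Delta_0(t)\to0$ and $V$ is self-decomposable with $\nu((-\infty,-1))=0$. For every clock of index $1$ with $(d_n)$ unbounded and eventually nondecreasing, every such law occurs.*

PROOF. As in Theorem 3, $V_n\to_{\rm distr}V$ is equivalent to $W_n:=(S_n-b_n)/d_n\to_{\rm distr}V$. Since $W_n=\sum_kX_{nk}-b_0/d_n$, both (i) and (ii) are sufficient.

Suppose that $W_n\to_{\rm distr}V$, with characteristic functions $\phi_n$ and $\phi$. For $k\le n$, independence gives $|\phi_n(ud_n/d_k)|\le|\phi_k(u)|$. If $d_n/d_k\to c<1$ along some sequence with $n\ge k\to\infty$, then $|\phi(cu)|\le|\phi(u)|$ for all $u$. Iteration gives $|\phi|\equiv1$, which is excluded. Hence

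$$\lim_{k\to\infty}\inf_{n\ge k}d_n/d_k=1,\tag{9}$$

and $d_n$ has a limit in $(0,\infty]$. If the limit is finite we obtain (i), because a series of independent variables that converges in distribution converges almost surely.

Let $d_n\to\infty$. Near $0$ the characteristic function of $X_{kk}$ is $\phi_k(u)/\phi_{k-1}(ud_{k-1}/d_k)$. This tends to $1$, since $d_{k-1}/d_k\to1$. Thus $X_{kk}\to0$ in probability. As $X_{nk}=(d_k/d_n)X_{kk}$, (9) shows that the array is null. This gives (ii) and self-decomposability, and Lemma 1 gives $\Delta_0(t)\to0$. Finally $X_{nk}\ge-d_k/d_n\ge-1-o(1)$ uniformly in $k$, so (8) implies $\nu((-\infty,-1))=0$.

For the construction, let $V$ be self-decomposable with $\nu((-\infty,-1))=0$. Put $\kappa^+(x):=\min(\kappa(x),\kappa(1))$ for $x>0$. Then $V=_{\rm distr}V^0+V^+$ with independent self-decomposable summands, where $V^+\ge0$ has Laplace exponent $\int_0^\infty(1-e^{-sx})\kappa^+(x)x^{-1}dx$, and the Lévy measure $\nu^0$ of $V^0$ is concentrated on $(-1,1)$. Correspondingly $R_c=_{\rm distr}R_c^0+R_c^+$. Here $R_c^+\ge0$, as its Laplace exponent has the same form with $\kappa^+(x)-\kappa^+(x/c)\ge0$ in place of $\kappa^+(x)$.

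The cumulants $\chi_r$ of $V^0$ are finite, and $\chi_r=\int x^r\nu^0(dx)$ for $r\ge3$, so $\chi_r\to0$. The cumulants of $R_c^0$ are $(1-c^r)\chi_r$. For fixed $r$ and $c\uparrow1$ it follows that

$$E(R_c^0)^r=r\chi_r(1-c)+O((1-c)^2).$$

For even $r$ the negative part of $1+x$ satisfies $(1+x)^-\le x^r/r$. Hence $\limsup_{c\uparrow1}E(1+R_c)^-/(1-c)\le\chi_r$ for all even $r$, that is,

$$E(1+R_c)^-=o(1-c).\tag{10}$$

Let $(d_k)$ be nondecreasing from $k_0$ on. For $k>k_0$ take independent $R^{(k)}$ distributed as $R_c$ with $c=d_{k-1}/d_k$, where $R_1:=0$. Put $Y_k:=d_k(1+R^{(k)})^+$ for $k>k_0$, and $Y_k:=0$ otherwise. Then

$$S_n-b_n=\sum_{k_0<k\le n}d_kR^{(k)}+\sum_{k_0<k\le n}d_k(1+R^{(k)})^--b_{k_0}.$$

Adding an independent copy of $d_{k_0}V$ to the first sum produces the law of $d_nV$. By (10) the second sum has mean $\sum_{k_0<k\le n}o(d_k-d_{k-1})=o(d_n)$. Thus $W_n\to_{\rm distr}V$. □

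A related division into a perpetuity regime and a central limit regime was found by Bansaye, Méléard and Richard [2] for birth and death processes coming down from infinity.

**4. Renewals for arbitrary lifetimes.** We now drop the clock altogether. Let $(Y_k')$ be an independent copy of $(Y_k)$, with partial sums $S_n'$. Put $D_k:=Y_k'-Y_k$. For $0<\varepsilon<1$ we measure the dispersion of $S_n$ by

$$\sigma_n(\varepsilon):=\inf\Big\{x>0:\sum_{k=1}^nE\min(1,D_k^2/x^2)\le\varepsilon\Big\}.$$

This is finite and nondecreasing in $n$.

LEMMA 6. *For all $n\in\mathbb N$ and $0<\varepsilon<1$,*

$$P\big(S_n'-S_n>\sigma_n(\varepsilon)\big)\le\varepsilon,\qquad P\big(S_n'-S_n\ge\tfrac12\sqrt\varepsilon\,\sigma_n(\varepsilon)\big)\ge\varepsilon/192.$$

PROOF. Truncation at $x$, symmetry and Chebyshev's inequality give $P(|S_n'-S_n|>x)\le\sum_{k\le n}E\min(1,D_k^2/x^2)$. Letting $x\downarrow\sigma_n(\varepsilon)$ proves the first bound.

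The second is clear by symmetry if $\sigma_n(\varepsilon)=0$. Otherwise rescale so that $\sigma_n(\varepsilon)=1$. By continuity, $U:=\sum_{k\le n}\min(1,D_k^2)$ has mean $\varepsilon$, and $EU^2\le\varepsilon+\varepsilon^2$. The Paley–Zygmund inequality gives $P(U\ge\varepsilon/2)\ge\varepsilon/8$. Given the $|D_k|$, the difference $S_n'-S_n$ is a sum with independent symmetric signs. Its conditional second moment is $\Sigma:=\sum_{k\le n}D_k^2\ge U$, and its conditional fourth moment is at most $3\Sigma^2$. By the same inequality its square is at least $\Sigma/2$ with conditional probability at least $1/12$. Symmetry completes the proof. □

THEOREM 7. *There is a function $a:[0,\infty)\to\mathbb Z$ such that $(N_t-a(t))_{t\ge0}$ is tight if and only if for every $\varepsilon\in(0,1)$ there is an $r\in\mathbb N$ with*

$$\max_{n<k\le n+r}P\big(Y_k\ge\sigma_n(\varepsilon)/r\big)\ge1/r\qquad\text{for all }n\in\mathbb N.\tag{11}$$

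*If $(N_t-a(t))$ is tight and $\prod_k\max_yP(Y_k=y)=0$, then $N_t-a(t)$ has uncountably many subsequential limit laws as $t\to\infty$, even up to translation.*

PROOF. Let

$$\rho_j:=\sup_{n\ge1,\,t\ge0}\min\{P(N_t<n),\,P(N_t\ge n+j)\},\qquad\gamma_j:=\sup_{n\ge1}P(S_n'>S_{n+j}).$$

If $P(|N_t-a(t)|>K)\le\varepsilon$ for all $t$, then $\rho_j\le\varepsilon$ for $j>2K$. If $\rho_j<1/2$ and $a(t)$ is an integer median of $N_t$, then $P(|N_t-a(t)|>j)\le2\rho_j$. So tightness for some centering is equivalent to $\rho_j\to0$.

By independence, $P(S_n'>S_{n+j})\ge P(S_n>t)P(S_{n+j}\le t)$, which gives $\gamma_j\ge\rho_j^2$. For $\rho>\rho_j$, let $u$ be the least $t\ge0$ with $P(S_n>t)\le\rho$. Then $P(S_{n+j}\le t)\le\rho_j$ for all $t<u$, so

$$P(S_n'>S_{n+j})\le P(S_n'>u)+P(S_{n+j}<u)\le2\rho.$$

Thus $\gamma_j\le2\rho_j$, and we must show that the stated condition is equivalent to $\gamma_j\to0$. Put $B_{n,j}:=S_{n+j}-S_n$. This variable is independent of $S_n'-S_n$, and $\gamma_j=\sup_nP(S_n'-S_n>B_{n,j})$.

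Assume (11), and write $\sigma_n:=\sigma_n(\varepsilon)$. By monotonicity of $\sigma_n$, each block of $r$ consecutive indices after $n$ contains a $k$ with $P(Y_k\ge\sigma_n/r)\ge1/r$. Hence, by Lemma 6, for $j\ge mr$,

$$\gamma_j\le\varepsilon+\sup_nP(B_{n,j}<\sigma_n)\le\varepsilon+P(\operatorname{Bin}(m,1/r)<r).$$

Letting $m\to\infty$ and then $\varepsilon\to0$ gives $\gamma_j\to0$.

Conversely, let $\gamma_j\to0$. Given $\varepsilon$, choose $j\ge1$ with $\gamma_j\le\varepsilon/384$ and put $c:=\sqrt\varepsilon/2$. Lemma 6 gives $\gamma_j\ge(\varepsilon/192)P(B_{n,j}<c\sigma_n)$, so $P(B_{n,j}\ge c\sigma_n)\ge1/2$. Some $k\in(n,n+j]$ therefore has $P(Y_k\ge c\sigma_n/j)\ge1/(2j)$. This is (11) for any integer $r\ge j/c$.

For the last assertion let $w_k:=\max_yP(Y_k=y)$. If some $w_k$ vanishes, then $S_n$ eventually has no atoms. Otherwise $\sum_k(1-w_k)=\infty$, and the Kolmogorov–Rogozin inequality [12] gives

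$$\max_xP(S_n=x)\le C\Big(\sum_{k\le n}(1-w_k)\Big)^{-1/2}\to0.$$

Fix $u\in(0,1)$ and let $t_n$ be a $u$-quantile of $S_n$. Then $t_n\to\infty$ and $P(N_{t_n}\ge n)\to u$. Tightness forces $n-a(t_n)$ to be bounded. So some subsequential limit law $Q$ satisfies $Q([j,\infty))=u$ for an integer $j$. A law on $\mathbb Z$ and its translates account for only countably many $u$. □

As an example let $Y_k=m_k+c_k\zeta_k$, with $m_k\ge0$, $c_k>0$ and independent standard exponential $\zeta_k$. Put $s_n^2:=\sum_{k\le n}c_k^2$. At $x=\lambda s_n$ the sum defining $\sigma_n(\varepsilon)$ lies between $E\min(1,(\zeta_1-\zeta_2)^2/\lambda^2)$ and $2/\lambda^2$. Hence $\sigma_n(\varepsilon)$ is of exact order $s_n$ for each $\varepsilon$. By Markov's inequality and $P(Y_k\ge EY_k)=1/e$, tightness holds if and only if, for some $r$,

$$\max_{n<k\le n+r}EY_k\ge s_n/r\qquad\text{for all }n.$$

For pure birth processes, where $m_k=0$, this forces $s_n$ to grow at least exponentially. For $Y_k=k^\gamma+\zeta_k$ it holds exactly when $\gamma\ge1/2$.

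**5. Rates of convergence for digital search trees.** Fix $\alpha\in(1,\infty)$, put $q:=1/\alpha$, and let $Y_k$ be geometric on $\mathbb N$ with success probability $q^{k-1}$. For $\alpha=2$, $N_n$ has the law of the insertion depth of key $n+1$ in a digital search tree with uniform input [6]. General $\alpha$ arises in approximate counting [8]. Theorem 3 applies with $b(x)=\alpha^x$, and $S_\infty$ is a sum of independent exponential variables with rates $\alpha,\alpha^2,\ldots$. Define

$$\pi_i:=\prod_{j>i}(1-q^j),\qquad a_k:=\pi_0^{-1}\prod_{j=1}^{k-1}(1-\alpha^j)^{-1},$$

so that $\pi_i=0$ for integers $i<0$ and $\sum_{k\ge1}|a_k|<\infty$. Further, let

$$h(y):=\Big(\frac{y}{\alpha-1}+\frac{y^2}{2}\Big)e^{-y},\qquad H(x):=\sum_{k=1}^\infty a_kh(\alpha^kx),$$

$$\psi(\eta):=\frac12\sum_{j\in\mathbb Z}\big|H(\alpha^{\eta+j+1})-H(\alpha^{\eta+j})\big|.$$

THEOREM 8. *The function $\psi$ is continuous, strictly positive and has period $1$. As $n\to\infty$ through the integers,*

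$$d_{\rm TV}\big(\mathcal L(N_n),\mathcal L(\lfloor\log_\alpha n-\log_\alpha S_\infty\rfloor)\big)=\frac{\psi(\log_\alpha n)}{n}+O(n^{-2}).$$

PROOF. Partial fractions give, for $m\ge1$,

$$\prod_{l=0}^{m-1}\frac{q^l}{q^l+w}=\sum_{k=1}^ma_k\pi_{m-k}\frac{q^{m-k}}{q^{m-k}+w}.$$

With $w=1/z-1$ this expresses the generating function of $S_m$ through those of geometric laws. With $w=q^ms$ it expresses the Laplace transform of the $m$th partial sum of $S_\infty$ through those of exponential laws; there we pass to tail probabilities and let $m\to\infty$. Writing $y_i:=nq^i$, we obtain for all $m\in\mathbb Z$

$$P(N_n<m)=\sum_{k\ge1}a_k\pi_{m-k}(1-q^{m-k})^n,\qquad P(Z_n<m)=\sum_{k\ge1}a_ke^{-y_{m-k}}.\tag{12}$$

Let $e_i:=\pi_i(1-q^i)^n-e^{-y_i}+h(y_i)/n$. We claim that

$$|e_i|\le Cn^{-2}(y_i^2+y_i^4)e^{-y_i}\qquad\text{for all }i\in\mathbb Z,\ n\in\mathbb N,\tag{13}$$

with $C$ depending only on $\alpha$. For $i\le0$ the first term of $e_i$ vanishes and $y_i\ge n$, which gives (13). For $i\ge1$ we have $q^i\le q<1$. Expanding the logarithms gives $\pi_i(1-q^i)^n=e^{-y_i-z}$, where

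$$0\le z\le C\,\frac{y_i+y_i^2}{n},\qquad z=\frac1n\Big(\frac{y_i}{\alpha-1}+\frac{y_i^2}{2}\Big)+O\Big(\frac{y_i^2+y_i^3}{n^2}\Big)$$

uniformly in $i$ and $n$. Now (13) follows from $|e^{-z}-1+z|\le z^2/2$.

The sum $\sum_i(y_i^2+y_i^4)e^{-y_i}$ is a bounded periodic function of $\log_\alpha n$. Therefore (12) and (13) give

$$\sum_{m\in\mathbb Z}\Big|P(N_n<m)-P(Z_n<m)+\frac{H(nq^m)}{n}\Big|\le\sum_k|a_k|\sum_i|e_i|=O(n^{-2}).$$

Taking differences in $m$ proves the expansion.

The series for $\psi$ converges uniformly on $[0,1]$, because $\sum_k|a_k|$ and $\sum_j\sup_{0\le\eta\le1}h(\alpha^{\eta+j})$ are finite. So $\psi$ is continuous, and periodicity follows by shifting $j$. Finally, $H(x)\sim a_1h(\alpha x)$ as $x\to\infty$, with $a_1>0$. The sequence $H(\alpha^{\eta+j})$ is thus eventually positive and tends to $0$. It is not constant, and hence $\psi(\eta)>0$. □

The formulas (12) are due to Flajolet [8] and Louchard [11]; see also Example 4.7 in [9]. For $\alpha=2$, Theorem 1 of Drmota, Fuchs, Hwang and Neininger [7] approximates $P(N_n=k)$ with error $O(2^{-k})$, which is $O(1/n)$ for $k=\log_2n+O(1)$. That paper also gives a complete expansion at each level in the Poisson model. Theorem 8 adds the exact leading term of the error summed over all levels, and in particular a matching lower bound.
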